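\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\allowdisplaybreaks

\title{Completeness of the Symmetries of the Hirota Difference Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Continuous symmetries of the Hirota difference equation, scalar or matrix, are classified. A symmetry is allowed to depend arbitrarily on the lattice point, and analytically on the $\tau$-function and on finitely many Taylor coefficients of the Cauchy--Jost function. Every such symmetry is shown to be given by four band matrices with arbitrary entries and by finitely many squared eigenfunctions. The admitted class of functions is proved to be closed under passage to potentials of two-component conservation laws, so that iterated quadratures give no further symmetries. As consequences, all local symmetries are affine point ones, and the symmetries commuting with the shifts are, up to an additive constant, the dressed flows with rational symbols.
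\end{abstract}

\section{Introduction}

The Hirota difference equation (HDE) goes back to the bilinear equation of \cite{Hirota} and to its interpretation in terms of the KP hierarchy in \cite{Miwa}. We consider it in the form
\begin{gather}
v^{(12)}\big(v^{(2)}-v^{(1)}\big)+\text{cycle}(1,2,3)=0,\label{hde}
\end{gather}
where $v(n)$, $n=(n_1,n_2,n_3)\in\Z^3$, is a complex $r\times r$ matrix and an upper index $j$ stands for the shift $n_j\to n_j+1$. For $r=1$ this is the equation studied in \cite{P17}, also known as the lattice potential KP equation \cite{NCWQ}. For the non-Abelian case see \cite{Nimmo,P16}. Its Lax pair is
\begin{gather*}
\varphi^{(i)}=\varphi^{(j)}+\big(v^{(i)}-v^{(j)}\big)\varphi,\qquad i,j=1,2,3.
\end{gather*}
By a symmetry $v_t=Q$ we mean a solution of the linearized equation
\begin{gather}
Q^{(12)}\big(v^{(2)}-v^{(1)}\big)+v^{(12)}\big(Q^{(2)}-Q^{(1)}\big)+\text{cycle}(1,2,3)=0.\label{lin}
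\end{gather}
The function $Q$ may involve nonlocal variables, in which case it is called a shadow in \cite{KV}.

Many symmetries of the HDE are known. Pogrebkov \cite{P17} obtained the KP type flows and three singular flows by dressing, and described an additional symmetry on the level of the scattering data. Further flows, related to the Darboux system, were found in \cite{P19}. The theory of the KP hierarchy supplies the action of infinite matrices on the Grassmannian \cite{Sato,DJKM}, the additional symmetries \cite{OS}, the squared eigenfunction symmetries \cite{Oevel}, and their description by the Cauchy--Jost function \cite{GO,BK,BPP}. Point symmetries of the bilinear equation are used in \cite{KNPT}. For the role of nonlocal variables in the symmetries of three-dimensional equations see \cite{MY,HK}. These works construct symmetries of the HDE, but we know of none that determines all of them, even in the local scalar case.

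Here we solve this problem for every $r$. Let $\varphi_{(p,k)}$ and $\psi_{(p,k)}$ be the Laurent coefficients of the Jost solution and of its dual at a point $p$ of the spectral sphere. Four points $a_0=\infty$, $a_1$, $a_2$, $a_3$ are marked by the equation, and we write $(i,k)$ for $(a_i,k)$. We admit all functions of \emph{finite order}. These are arbitrary in $n$ and analytic in the $\tau$-function and in a bounded number of Taylor coefficients of the Cauchy--Jost function (see Section~\ref{dress}). All symmetries constructed in \cite[Section~3]{P17} and all local functions belong to this class. We prove that \emph{every symmetry of finite order equals}
\begin{gather}
Q=b(s)+v\,g(s)-g(s+1)\,v+\sum_{i=0}^{3}\sum_{d=1}^{N}\sum_{k\in\Z}\varphi_{(i,k+d)}\,c_{i,d}(k)\,\psi_{(i,k)}
+\sum_{\sigma,\omega}\varphi_\sigma\,c_{\sigma\omega}\,\psi_\omega.\label{main}
\end{gather}
Here $s=n_1+n_2+n_3$, the number $N$ is finite, and $b$, $g$, $c_{i,d}$ are arbitrary matrix functions of one integer variable. The sum over $k$ is finite at every $n$. The last sum is finite, runs over indices attached to unmarked points, and has constant matrix coefficients.

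That (\ref{main}) gives symmetries follows at once from the action of matrices on the Grassmannian. What is new is that there are no others. We prove also that the class of functions of finite order is closed under quadratures. Hence (\ref{main}) contains all symmetries that can be built from $v$ by means of any finite tower of potentials of two-component conservation laws. The definition of such symmetries makes no reference to the Lax pair.

The proofs use the description of the HDE by four flags in a vector space, which is due to Fock and Goncharov \cite[Section~9]{FG} (see \cite{Doliwa} for a related non-Abelian geometry). They also use differentiation with respect to extreme variables, a standard device for two-dimensional lattices \cite{LY}.

In Section~\ref{dress} we introduce the nonlocal variables and their realization by vectors. Formula (\ref{main}) is derived in Section~\ref{symm}, and closedness under quadratures in Section~\ref{quad}. Section~\ref{add} treats the local, the commuting and the additional symmetries, and contains concluding remarks.

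\section{Dressing procedure and nonlocal variables}\label{dress}

We fix distinct real numbers $a_1,a_2,a_3$ and a finite subset $\Pi$ of the Riemann sphere that contains the four marked points. Put $E(n,\lambda)=\prod_{j=1}^3(\lambda-a_j)^{n_j}$. The Jost solution $\varphi=EK$ is defined by the problem
\begin{gather}
\frac{\partial K(n,\lambda)}{\partial\bar\lambda}=K(n,\bar\lambda)\frac{E(n,\bar\lambda)}{E(n,\lambda)}R(\lambda),\qquad
K=1+\frac{k_1}{\lambda}+\frac{k_2}{\lambda^2}+\cdots,\quad\lambda\to\infty,\label{dbar}
\end{gather}
and $v=u-\sum_j a_jn_j$, where $u=k_1$. This is the dressing of \cite{P17}, with $\lambda=z+a_1$. We need it only to identify the variables. So we take the matrix $R$ smooth and small, with compact support disjoint from $\Pi\cup\overline\Pi$, and then (\ref{dbar}) is uniquely solvable. The Cauchy--Jost function \cite{GO,BK,BPP} is
\begin{gather}
F(n,\mu,\lambda)=\frac{E(n,\lambda)}{E(n,\mu)}\left(\frac1{\mu-\lambda}+G(n,\mu,\lambda)\right),\label{F}
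\end{gather}
where the bracket solves the same $\bar\partial$-equation for $\lambda\neq\mu$. The function $G$ is holomorphic near $\Pi\times\Pi$ and vanishes when $\lambda$ or $\mu$ is infinite. We have $K=1+\lim_{\mu\to\infty}\mu G$, and the dual Jost solution is $\psi=K^*/E$ with $K^*=1-\lim_{\lambda\to\infty}\lambda G$. The difference $F^{(j)}-F$ has no pole at $\lambda=\mu$, so by unique solvability
\begin{gather}
F^{(j)}-F=-\psi^{(j)}(\mu)\,\varphi(\lambda).\label{FF}
\end{gather}

We use indices $\alpha,\beta\in\Pi\times\Z$. For $l=(l_0,l_1,l_2,l_3)\in\Z^4$ we put $|l|=\sum l_i$, $l_{a_i}=l_i$, and $l_p=0$ for unmarked $p$. Let $S_l=\{(p,k)\colon k<l_p\}$, let $U_l$ be its complement, and let $e_0,\dots,e_3$ be the basis of $\Z^4$. The point $n$ is identified with $m=(-s,n_1,n_2,n_3)$. Thus $|m|=0$, and $m_p$ is the order of $E$ at $p$. Set
\begin{gather*}
\xi_{(p,k)}=(\lambda-p)^k,\quad \eta_{(p,k)}=-(\mu-p)^{-k-1}\quad(p\ne\infty),\qquad
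\xi_{(0,k)}=\lambda^{-k-1},\quad\eta_{(0,k)}=\mu^k,
\end{gather*}
and expand
\begin{gather*}
\varphi=\sum\varphi_\alpha\xi_\alpha,\qquad\psi=\sum\eta_\beta\psi_\beta,\qquad F=\sum\eta_\beta P_{\beta\alpha}\xi_\alpha
\end{gather*}
at all points of $\Pi$. If $\lambda$ and $\mu$ are near the same point, $\mu$ is taken to be the closer one.

By (\ref{F}), the rows of $P$ with $\beta\in U_m$ vanish, and the block $S_m\times S_m$ is the identity. We denote the remaining entries by $\chi_{\beta\alpha}(m)$, $\beta\in S_m$, $\alpha\in U_m$. They are related to the Taylor coefficients of $G$ by an invertible triangular affine substitution depending on $n$. With $\rho=(0,m_0-1)$ and $\kappa=(0,m_0)$ we have
\begin{gather}
\varphi_\alpha=P_{\rho\alpha},\qquad\psi_\beta=(1-P)_{\beta\kappa},\qquad v=\chi_{\rho\kappa}.\label{rows}
\end{gather}
In particular, $\varphi_\alpha=0$ on $S_m\setminus\{\rho\}$ and $\psi_\beta=0$ on $U_m\setminus\{\kappa\}$.

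There are no relations among the $\chi_{\beta\alpha}$ at a given $n$. Indeed, to first order in $R$ the function $G$ is proportional to
\begin{gather*}
\int\frac{E(n,\bar z)}{E(n,z)}\,\frac{R(z)\,d^2z}{(z-\lambda)(\bar z-\mu)}.
\end{gather*}
Its Taylor coefficients are linearly independent functionals of $R$, so any finite number of the $\chi_{\beta\alpha}$ fill an open set. From now on we regard them as independent variables.

Equation (\ref{FF}) reads $P^{(j)}=P-\psi^{(j)}\varphi$. Its column $\pi=(j,n_j)$ gives $\psi^{(j)}\varphi_\pi=(P-1)_{\cdot\pi}$. Hence $\psi^{(j)}_\pi\varphi_\pi=-1$ and
\begin{gather}
P^{(j)}=P+(1-P)_{\cdot\pi}\,\varphi_\pi^{-1}\,\varphi.\label{pivot}
\end{gather}
This is the rule by which coordinates change when some elements of a basis are exchanged, and it leads to the following realization.

Each calculation below involves finitely many lattice points and indices. Let $J$ be a finite set that contains these indices and all indices in which the sets $S_l$ in question differ. Let $H$ be a vector space of dimension $r|J\cap S_m|$. To every $\alpha\in J$ we attach a \emph{block} $f_\alpha$, i.e., a row of $r$ vectors of $H$, and we define
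\begin{gather}
f_\alpha=\sum_{\beta\in J\cap S_m}f_\beta P_{\beta\alpha}(m),\qquad \tau(m)=\det(f_\beta)_{\beta\in J\cap S_m}.\label{vec}
\end{gather}
Then (\ref{pivot}) holds, and $\tau^{(j)}=\pm\tau\det\varphi_\pi$. These rules do not depend on $J$, apart from the signs, which play no role. For every $m$, functions of $\tau(m)$ and $\chi(m)$ are the same as $SL(H)$-invariant functions of the blocks.

We work near arbitrary reference values in general position: $\tau$ and all finite minors of $\chi$ at $n=0$ are nonzero. Then any $\dim H$ of our vectors form a basis. The span $W_l$ of the blocks $f_\beta$, $\beta\in J\cap S_l$, has codimension $-r|l|$ for $|l|\le0$.

We say that a function $y$ on the lattice, or on a part of it, has \emph{finite order} if the following holds for some $\Pi$ and $M$. For each $m$, $y(m)$ is a holomorphic function, near the reference values, of $\tau(m)$ and of the $\chi_{\beta\alpha}(m)$ whose indices lie in the set
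\begin{gather}
\{(p,k)\colon p\in\Pi,\ m_p-M\le k<m_p+M\}.\label{window}
\end{gather}
The dependence of this function on $m$ is arbitrary. Rational functions are included, by a suitable choice of the reference values. By (\ref{pivot}) the class is preserved by shifts. A symmetry of finite order is a matrix function of this class that obeys (\ref{lin}) identically.

Let us check (\ref{hde}) in these terms. Put $\rho'=(0,m_0-2)$ and $\rho''=(0,m_0-3)$. Modulo $W_{m-3e_0}$,
\begin{gather*}
f_{(j,n_j)}\varphi_{(j,n_j)}^{-1}=f_\rho-f_{\rho'}x_j+f_{\rho''}z_j,
\end{gather*}
where $x_j$, $z_j$, $j=1,2,3$, are independent matrices. So by (\ref{rows}) and (\ref{vec})
\begin{gather}
v^{(j)}=x_j,\qquad v^{(ij)}=(z_i-z_j)(x_i-x_j)^{-1}.\label{oct}
\end{gather}
This gives (\ref{hde}). Conversely, any six matrices that obey (\ref{hde}) and have invertible differences $v^{(i)}-v^{(j)}$ are of this form.

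Let $C=(C_{\alpha\beta})$ be a finite matrix with constant $r\times r$ entries, and let $D_C$ be the variation $\dot f=fC$. Differentiating $f(1-P)=0$, we get
\begin{gather}
D_CP=PC(1-P),\qquad D_C\log\tau=\tr PC,\qquad Q_C:=D_Cv=\sum\varphi_\alpha C_{\alpha\beta}\psi_\beta.\label{DC}
\end{gather}
Thus $Q_C$ solves (\ref{lin}). Expression (\ref{main}) equals $Q_C$ for the matrix
\begin{gather}
\begin{gathered}
C_{(0,k-1),(0,k)}=b(-k),\qquad C_{(0,k),(0,k)}=g(-k),\\
C_{(i,k+d),(i,k)}=c_{i,d}(k),\qquad C_{\sigma\omega}=c_{\sigma\omega}.
\end{gathered}\label{C}
\end{gather}
Here and below $\sigma=(p,k)$ with $k\ge0$ and $\omega=(p',k')$ with $k'<0$ denote indices at unmarked points. Only finitely many entries of (\ref{C}) contribute at a given $m$, so (\ref{main}) is a symmetry of finite order.

We write $\partial_\alpha[h]$ for the derivative with respect to $f_\alpha$ in the direction of a block $h$. For $\beta\in S_m$ and $\alpha\in U_m$, the operator $\partial_\alpha[f_\beta c]$ is the derivative with respect to $\chi_{\beta\alpha}(m)$ in the direction $c$. A \emph{new} block is a block $h=f_{(p,0)}$ attached to a point $p$ that is added to $\Pi$ for the purpose.

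Two simple facts will be used repeatedly.

(I) \emph{An invariant function that depends only on a set of blocks containing fewer than $\dim H$ vectors is constant.} This holds because $SL(H)$ acts transitively on such linearly independent families.

(II) \emph{Duality.} The substitution $P(m)\to1-P(-m)^{\mathsf T}$, $\tau(m)\to\pm\tau(-m)$, combined with the relabeling $(p,k)\to(p,-1-k)$, preserves the construction. Indeed, it replaces the kernel of the matrix $f$ by its annihilator. It sends $v(n)$ to $-v(-n)^{\mathsf T}$, preserves (\ref{hde}) and the order of functions, and maps each sum in (\ref{main}) to a sum of the same type. It exchanges $\varphi$ with $\psi$, the rows of $\chi$ with its columns, and $\rho$ with $\kappa$.

\section{Continuous symmetries of finite order}\label{symm}

Equation (\ref{lin}) connects the six points $q+e_i+e_j$, $0\le i<j\le3$, where $|q|=-2$. For every $i$ they lie on two adjacent planes $m_i=\mathrm{const}$, three on each. Every value of $Q$ enters (\ref{lin}) multiplied, on the left or on the right, by an invertible matrix. We first solve the equation in the case where $Q$ vanishes on one of the two planes, and then reduce the general case to this one.

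\subsection{Solutions on a plane}\label{plane}

Put $m^+=m+e_0$. For $\beta=(i,k)$ let $\Gamma_\beta$ be the plane $m^+_i=k+1$. By (\ref{rows}), $\psi_\beta$ is invertible on $\Gamma_\beta$ and vanishes for $m_i^+\le k$. Let $Y$ be a function of finite order on $\Gamma_\beta$ that obeys the \emph{truncated equation}. By this we mean (\ref{lin}) between $\Gamma_\beta$ and the preceding plane $m_i^+=k$, with zero values on the latter. We show that
\begin{gather}
Y=\sum_\alpha\varphi_\alpha c_\alpha\psi_\beta,\label{Y}
\end{gather}
where the $c_\alpha$ are constant matrices, and $\alpha$ runs over a finite set of indices attached to $a_i$ or to unmarked points.

Put $l=m-e_0$. For any block $h$ define $\varphi_h(m)$ by $h\equiv f_\rho\varphi_h$ modulo $W_l$, so that $\varphi_{f_\alpha}=\varphi_\alpha$. To $Y$ we associate the block $Z(l)=f_\rho Y\psi_\beta^{-1}$ in $H/W_l$. The truncated equation connects triples of points $l=q+e_j$, $j\ne i$, with $|q|=-2$. On one triple its solutions form a space of dimension $2r^2$. By (\ref{DC}), $\varphi_h\psi_\beta$ is a solution for every $h$. These solutions also form a space of dimension $2r^2$, because
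\begin{gather}
W_{q+e_j}\cap W_{q+e_{j'}}=W_q\qquad\text{for}\quad j\ne j',\quad |q|\le-2.\label{cap}
\end{gather}
So the truncated equation says that the three blocks $Z(q+e_j)$ are images of one block in $H/W_q$.

Now let $|q|=-d-1$, with $q_i$ equal to the value of $l_i$ on the plane. Consider the triangle $\Delta_q$ formed by the points of the plane with $l\ge q$. A solution on $\Delta_q$ is determined by its $d+1$ values on any side $l_j=q_j$, $j\neq i$. The map from $H/W_q$ to the direct sum of the spaces $H/W_l$ along a side is injective, by repeated use of (\ref{cap}). Both spaces have dimension $r(d+1)$, so this map is bijective. Therefore there is a unique block $Z_q$ in $H/W_q$ that induces all $Z(l)$, $l\in\Delta_q$, and it can be computed from any one of the three sides.

Since $Y$ has finite order, there is $M$, independent of $q$, such that the data on the side $l_j=q_j$ do not depend on the $f_{(j,k')}$ with $k'\ge q_j+M$. Using each of the three sides in turn, we see that $Z_q$ depends only on the blocks with indices in $S_q\cup X_q$, where
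\begin{gather*}
X_q=\{(p,k')\colon p\in\Pi,\ q_p\le k'<q_p+M\}.
\end{gather*}
For $a_i$ and for the unmarked points this is clear, since their $m_p$ are constant on the plane. The size of $X_q$ does not depend on $d$. So for large $d$ these blocks are linearly independent and span a proper subspace $W\supsetneq W_q$.

The function $Z_q$ is $SL(H)$-equivariant. Hence $\zeta Z_q\equiv0$ modulo $W_q$ for every traceless operator $\zeta$ that annihilates $W$. Such an operator can send any vector outside $W$ to a vector of $W\setminus W_q$. Thus the vectors of $Z_q$ lie in $W/W_q$, i.e.,
\begin{gather*}
Z_q=\sum_{\alpha\in X_q}f_\alpha c_\alpha .
\end{gather*}
The coefficients are invariant functions of the same blocks, so they are constant by (I).

On the smaller triangle $\Delta_{q'}$, $q'=q+M\sum_{j\ne i}e_j$, the terms attached to $a_j$, $j\ne i$, disappear. The remaining indices form a set independent of $q$. For large $d$ their blocks are linearly independent modulo $W_{q'}$, so their coefficients do not change when the triangle is enlarged. The triangles exhaust the plane, and (\ref{Y}) follows.

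\subsection{Contribution of the marked points}

We say that a symmetry $Q$ has \emph{height} $d\ge0$ at $a_i$ if $Q(m)$ does not depend on the $f_{(i,k)}$ with $k\ge m_i^++d$. The functions $v$ and $\psi_\beta$ have zero height at all marked points. The function $\varphi_\alpha$ depends only on the basis $f_\beta$, $\beta\in S_m$, and on $f_\alpha$. For $\alpha\in U_m$ it is linear in $f_\alpha$.

Let $Q$ have height $d\ge1$ at $a_i$. Fix $k$, put $\beta=(i,k)$ and $\alpha=(i,k+d)$, and take a new block $h$. On $\Gamma_\beta$ and on the preceding plane, $v$ does not depend on $f_\alpha$. On the preceding plane neither does $Q$. Differentiating (\ref{lin}), we find that $\partial_\alpha[h]Q$ obeys the truncated equation on $\Gamma_\beta$. It has finite order on this plane, so it is given by (\ref{Y}). It is also linear in $h$, so only one term remains:
\begin{gather*}
\partial_\alpha[h]Q=\varphi_h\,c(k)\,\psi_\beta\qquad\text{on}\quad\Gamma_\beta.
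\end{gather*}
The symmetry $\sum_k\varphi_{(i,k+d)}c(k)\psi_{(i,k)}$ has the same derivative. Its height is $d$ at $a_i$ and zero at the other marked points. Subtracting it from $Q$ lowers the height at $a_i$ by one.

After finitely many such steps all four heights are zero. We call the resulting symmetry \emph{reduced}. Among the columns of $\chi$ attached to marked points, a reduced $Q$ depends only on the column $\kappa$.

A reduced symmetry is affine in this column. Indeed, take $\beta=(0,k)$, so that $\beta=\kappa$ on $\Gamma_\beta$. On the preceding plane $Q$ and $v$ do not depend on $f_\beta$, while on $\Gamma_\beta$ the function $v$ is linear in $f_\beta$. Hence the terms $Q^{(12)}(v^{(2)}-v^{(1)})$ of (\ref{lin}) are linear in $f_\beta$, and $\partial_\beta[h]\partial_\beta[h']Q$ obeys the truncated equation. It is bilinear in the new blocks $h$ and $h'$, which is compatible with (\ref{Y}) only if it is zero.

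We now apply the dual of these results to a reduced $Q$. By (II),
\begin{gather*}
Q=Q_C+Q',
\end{gather*}
where $C$ consists of bands with $d\ge1$ at the marked points. Among the rows of $\chi$ attached to marked points, $Q'$ depends only on the row $\rho$, and it is affine in this row. Let us show that $C=0$. Take $\beta=(i,k)$, $\alpha=(i,k+d)$ with $d\ge1$, and a point with $m_i=k+1$. Differentiate with respect to $\chi_{\rho\alpha}$ and $\chi_{\beta\kappa}$. This annihilates $Q$: for $\alpha\ne\kappa$ it does not depend on the column $\alpha$, and for $\alpha=\kappa$ it is affine in this column. In the same way it annihilates $Q'$. The quadratic part of $Q_C$ is
\begin{gather}
-\sum_{\alpha\in U_m,\ \beta\in S_m}\chi_{\rho\alpha}C_{\alpha\beta}\chi_{\beta\kappa},\label{quadr}
\end{gather}
and different terms here involve different pairs of matrix variables. So $C_{\alpha\beta}=0$.

Thus a reduced symmetry is a function of $n$, $\tau$, $v$, $\varphi_\sigma$, $\psi_\omega$ and $\chi_{\omega\sigma}$ only, and it is affine in $v$.

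\subsection{Contribution of the unmarked points}

Let $Q$ be reduced and let $\beta=(j,k)$, $j=1,2,3$. By (\ref{DC}) the variations $\partial_\beta[f_\omega]$ and $\partial_\beta[f_\beta]$ do not change $v$ anywhere, since $\varphi_\omega=0$ and $\varphi_\beta\psi_\beta=0$. They annihilate $Q$ on the plane that precedes $\Gamma_\beta$. So both derivatives of $Q$ are given on $\Gamma_\beta$ by (\ref{Y}).

On $\Gamma_\beta$ the second variation changes only $\tau$ and the row $\beta$, and $Q$ does not depend on this row. We get
\begin{gather*}
r\tau\,\partial_\tau Q=\sum\varphi_\alpha c_\alpha\psi_\beta.
\end{gather*}
The left-hand side does not contain $\psi_\beta$, so $\partial_\tau Q=0$.

The first variation subtracts the row $\beta$ from the row $\omega$ and changes nothing else. Denoting the directions of derivatives by square brackets, we get
\begin{gather*}
\partial_{\psi_\omega}Q\,[\psi_\beta]+\sum_\sigma\partial_{\chi_{\omega\sigma}}Q\,[\chi_{\beta\sigma}]=\sum\varphi_\alpha c_\alpha\psi_\beta
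\end{gather*}
with some other constants $c_\alpha$. The row $\beta$ consists of independent variables, so $Q$ does not depend on $\chi_{\omega\sigma}$. The $\varphi_\alpha$ attached to $a_j$ cannot appear on the right, because they are absent on the left. Hence for any matrix $X$
\begin{gather}
\partial_{\psi_\omega}Q\,[X]=\sum_\sigma\varphi_\sigma c_{\sigma\omega}X.\label{psi}
\end{gather}
The coefficients are uniquely determined by this equality. They are constant on each plane $n_1=\mathrm{const}$ and on each plane $n_2=\mathrm{const}$, and so on the whole lattice.

We subtract $\sum\varphi_\sigma c_{\sigma\omega}\psi_\omega$ from $Q$. The remainder does not depend on the $\psi_\omega$. The dual of (\ref{psi}) states that its derivative with respect to $\varphi_\sigma$ is $X\sum_\omega c'_{\sigma\omega}\psi_\omega$. This is possible only if $c'_{\sigma\omega}=0$. We are left with a symmetry
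\begin{gather*}
Q=\mathcal A_n(v)+b_n,
\end{gather*}
where $\mathcal A_n$ is a linear map on matrices.

\subsection{Point symmetries}

For such $Q$ equation (\ref{lin}) is polynomial. By (\ref{oct}) it holds for all six matrices that obey (\ref{hde}) and have invertible differences $v^{(i)}-v^{(j)}$. Put
\begin{gather*}
X=v^{(1)}-v^{(3)},\quad X'=v^{(2)}-v^{(3)},\quad Y=v^{(12)}-v^{(13)},\quad Y'=v^{(12)}-v^{(23)}.
\end{gather*}
Then (\ref{hde}) reads $YX=Y'X'$. In particular, the three $v^{(ij)}$ can take arbitrary generic values.

Adding the same matrix $c$ to all $v^{(j)}$ preserves (\ref{hde}). Hence
\begin{gather*}
v^{(12)}\big(\mathcal A^{(2)}(c)-\mathcal A^{(1)}(c)\big)+\text{cycle}(1,2,3)=0,
\end{gather*}
so that $\mathcal A_n$ depends only on $s$. Multiplying all $v^{(j)}$ by the same number also preserves (\ref{hde}). The part of (\ref{lin}) that is independent of this number shows in the same way that $b_n=b(s)$.

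Write $\mathcal A=\mathcal A_{s}$ and $\mathcal B=\mathcal A_{s+1}$ for the maps on the planes that contain $v^{(j)}$ and $v^{(ij)}$. For $Y'=1$ and $X'=YX$, equation (\ref{lin}) becomes
\begin{gather*}
\mathcal B(Y)X+Y\mathcal A(X)=\mathcal B(1)YX+\mathcal A(YX).
\end{gather*}
Setting $X=1$ gives $\mathcal B(Y)=\mathcal B(1)Y+\mathcal D(Y)$, where $\mathcal D(Y)=\mathcal A(Y)-Y\mathcal A(1)$. Substituting this back gives $\mathcal D(YX)=\mathcal D(Y)X+Y\mathcal D(X)$. Derivations of the matrix algebra are inner, so $\mathcal D(X)=Xh-hX$ for some matrix $h$. Therefore
\begin{gather*}
\mathcal A(X)=Xh'-hX,\qquad\mathcal B(Y)=Yh-h''Y
\end{gather*}
for some matrices $h'$ and $h''$. The two matrices in such a representation are unique up to addition of the same scalar to both. Adjusting these scalars plane by plane, we obtain $\mathcal A_s(v)=v\,g(s)-g(s+1)\,v$.

It remains to consider uniqueness. If (\ref{main}) vanishes, then $c_{i,d}=0$ and $c_{\sigma\omega}=0$ by (\ref{quadr}). It follows that $b=0$ and that $g$ is a constant scalar. We have proved the following.

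\medskip\noindent
\emph{For every $r\ge1$, the symmetries of finite order of the HDE are exactly the expressions \eqref{main}. The coefficients are determined uniquely, up to addition of a constant scalar to $g$.}
\medskip

In particular, none of these symmetries depends on $\tau$. Each of them extends to all the variables $\chi$ by the formula $P_t=PC(1-P)$, with $C$ given by (\ref{C}). All sums in this formula are finite.

\section{Symmetries given by quadratures}\label{quad}

In \cite{P17} the coefficients $k_j$ are recovered from $v$ by solving pairs of compatible difference relations. One may ask whether other quadratures of this kind lead outside the class considered above. Let $L\subset\Z^3$ be any sublattice of rank two or three. Let $A_\nu$, $\nu\in L$, be functions of finite order that obey the compatibility condition
\begin{gather*}
A_{\nu+\nu'}(n)=A_\nu(n)+A_{\nu'}(n+\nu).
\end{gather*}
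For rank two this is a two-component conservation law. Its \emph{potential} is a solution of
\begin{gather}
\Phi(n+\nu)-\Phi(n)=A_\nu(n),\qquad\nu\in L.\label{pot}
\end{gather}
We show that the potential can be chosen of finite order. It is enough to consider scalar functions on one coset $\Gamma$ of $L$. We write $A(m,m')$ for the required value of $\Phi(m')-\Phi(m)$.

We compute $A(m,m')$ along a path that stays at a bounded distance from the segment $[m,m']$. This gives a number $M$, the same for all cosets, such that
\begin{gather}
\partial_{(p,k)}[h]\,A(m,m')=0\qquad\text{if}\quad k\ge\max(m_p,m'_p)+M,\label{up}\\
\partial_\alpha[f_{(p,k)}c]\,A(m,m')=0\qquad\text{if}\quad k<\min(m_p,m'_p)-M,\quad\alpha\ne(p,k).\label{down}
\end{gather}
The second equality holds because, by (\ref{DC}), at all points of the path this variation preserves $\tau$ and changes only the row $(p,k)$.

We say that a function \emph{lies under} $m$ if it does not depend on the $f_{(p,k)}$ with $k\ge m_p+M$. The quantity $\sum_i\min(m_i,m'_i)$ tends to $-\infty$ as $m$ and $m'$ move apart. So (I) implies the following, for any fixed value of $M$.

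(III) \emph{An invariant function that lies under two sufficiently distant points is constant. This remains true if dependence on a fixed finite set of further blocks is allowed.}

Call a point $p\in\Pi$ \emph{moving} if $m_p$ is not constant on $\Gamma$. Let $p\ne p'$ be moving points, let $\alpha=(p,k)$ and $\alpha'=(p',k')$, and let $h$, $h'$ be new blocks. Then for $x,x'\in\Gamma$
\begin{gather}
\partial_\alpha[h]\,\partial_{\alpha'}[h']\,A(x,x')=0\qquad\text{if}\quad x_p\le k-M,\quad x'_{p'}\le k'-M.\label{closed}
\end{gather}
Indeed, by (\ref{up}) the left-hand side does not depend on the choice of $x$ and $x'$ subject to these inequalities. If one can take $x=x'$, it is zero. Otherwise the linear parts of $m_p$ and $m_{p'}$ on $\Gamma$ are proportional. Then there is a nonzero $\nu\in L$ that preserves both, and $x$, $x'$ can be shifted by any multiple of $\nu$. By (\ref{up}) and (III), with a larger $M$, the left-hand side is constant. Being linear in $h$, it is zero.

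We first construct the potential on a finite set $\Omega\subset\Gamma$. Fix $m^0\in\Omega$. Take an integer $k_0$ that is smaller than all coordinates of the points of $\Omega$. For each moving $p$ choose $x^p\in\Gamma$ with $x^p_p\le k_0-M$. Call the blocks $f_{(p,k)}$ with moving $p$ and $k\ge k_0$ \emph{free}. The other blocks on which $A$ can depend have either moving $p$ and $k<k_0$, or non-moving $p$ and $k<m_p+M$. If $k_0$ is sufficiently negative, they are linearly independent and span a subspace $W$ of codimension at least two. We freeze them at their reference values.

On the space of the free blocks consider the one-form
\begin{gather*}
\theta=\sum_{\alpha=(p,k)\ \text{free}}d_\alpha A(x^p,m^0),
\end{gather*}
where $d_\alpha$ is the differential with respect to $f_\alpha$. It is closed. For two blocks attached to the same point this is the symmetry of second derivatives. For blocks attached to different points it is (\ref{closed}), applied to $A(x^p,x^{p'})=A(x^p,m^0)-A(x^{p'},m^0)$. Let $\Phi(m^0)$ be a local primitive of $\theta$, and put $\Phi(m)=\Phi(m^0)+A(m^0,m)$. For a free $\alpha=(p,k)$ we have $d_\alpha\Phi(m)=d_\alpha A(x^p,m)$. So by (\ref{up}), $\Phi(m)$ lies under $m$ for all $m\in\Omega$.

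The form $\theta$ is invariant under the stabilizer of the frozen blocks in $SL(H)$. Hence $\zeta\Phi(m^0)$ is constant for every $\zeta$ in the Lie algebra of the stabilizer, and it vanishes when $\zeta$ is a commutator. This Lie algebra is $\mathfrak{sl}(H/W)\ltimes\operatorname{Hom}(H/W,W)$, which is spanned by commutators because $\dim H/W\ge2$. So $\Phi$ is invariant under the stabilizer.

The group $SL(H)$ is transitive on the possible values of the frozen blocks. Therefore $\Phi$ extends uniquely to an $SL(H)$-invariant function, i.e., to a function of $\tau$ and $\chi$. The extension is made by a transformation that depends only on the frozen blocks. So it still obeys (\ref{pot}), and $\Phi(m)$ still lies under $m$.

Let now $\Omega$ grow, always containing $m^0$ and one fixed distant point. The difference of two functions $\Phi$ constructed in this way is independent of $m$ and lies under both points. By (III) it is constant. We thus obtain a potential on the whole of $\Gamma$ such that $\Phi(m)$ lies under $m$ for every $m$. This bounds the columns of $\chi$ on which it depends.

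To bound the rows, let $\beta=(p,k)$ with $k<m_p-M$, and let $\alpha\neq\beta$. Choose a nonzero $\nu\in L$ that preserves $m_p$. By (\ref{down}), the function $\partial_\alpha[f_\beta c]\Phi(m)$ does not change when $m$ is shifted by multiples of $\nu$. By (III) it is constant. For $\alpha\in U_m$ and $\beta'=(p,k-1)$, the operator $\partial_\alpha[f_\beta c]$ is, up to a sign, the commutator of $\partial_{\beta'}[f_\beta]$ and $\partial_\alpha[f_{\beta'}c]$. Each of these sends $\Phi(m)$ to a constant, so their commutator annihilates it. Hence $\Phi(m)$ does not depend on the row $\beta$, and it involves only the indices (\ref{window}). We have proved the following.

\medskip\noindent
\emph{Every compatible system \eqref{pot} with right-hand sides of finite order, on a sublattice of rank at least two, has a solution of finite order with the same set $\Pi$.}
\medskip

Any other solution differs from this one by an $L$-periodic function of $n$. We call the values of such a function the constants of summation. Since explicit dependence on $n$ is allowed, the potential has finite order for any numerical choice of them.

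Consider now a finite tower of potentials $\Phi_1,\Phi_2,\dots$. Each is defined by a compatible system (\ref{pot}), on its own sublattice. The right-hand sides are arbitrary in $n$ and analytic in finitely many shifts of $v$ and of the previous potentials. By induction all these potentials have finite order. So Section~\ref{symm} gives the following.

\medskip\noindent
\emph{Let a symmetry of the HDE depend on $n$ and, analytically, on finitely many shifts of $v$ and of the potentials of such a tower. Then for every choice of the constants of summation it has the form \eqref{main} with $c_{\sigma\omega}=0$.}
\medskip

If Jost solutions at unmarked points are admitted in the tower as well, the same holds with the last sum of (\ref{main}) included.

\section{Local, commuting and additional symmetries}\label{add}

\subsection{Local symmetries}

Let us first check that nothing is lost when a local function is restricted to the solutions given by (\ref{vec}). At the reference values, every solution of (\ref{lin}) on a tetrahedron $m\ge q$ equals $Q_C$ for a finite $C$. Indeed, $\varphi_{(2,k')}c\psi_{(1,k)}$ vanishes unless $m_1>k$ and $m_2\le k'$, and it takes an arbitrary value at $m_1=k+1$, $m_2=k'$. So combinations of these functions take arbitrary values on the face $m_0=q_0$. Suppose that the difference from the given solution vanishes for $m_0<k$. On the triangle $m_0=k$ it then obeys the truncated equation. By the construction of $Z_q$ in Section~\ref{plane}, it equals $\varphi_h\psi_{(0,k)}$ there for some block $h$, and this term can be subtracted too. By the implicit function theorem, (\ref{vec}) therefore gives all solutions of the HDE on the tetrahedron that are close to the reference one.

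From (\ref{DC}) we have $D_C\varphi=\varphi C(1-P)$ and $D_C\psi=-PC\psi$. Hence
\begin{gather}
D_{C'}Q_C-D_CQ_{C'}=Q_{[C',C]}.\label{comm}
\end{gather}
Let $Q_C$, with $C$ as in (\ref{C}), depend only on $n$ and on shifts of $k_1,\dots,k_d$, where $d\ge1$. Equivalently, it depends on shifts of $\varphi_{(0,m_0)},\dots,\varphi_{(0,m_0+d-1)}$. If $D_{C'}$ preserves these functions at all lattice points, then $Q_{C'}=0$, and $Q_{[C',C]}=0$ by (\ref{comm}).

First let $C'$ have the single entry $C'_{\beta\beta}=1$, where $\beta=\omega$ or $\beta=(j,k)$, $j\ne0$. By (\ref{DC}) this variation preserves all $\varphi_{(0,k')}$. By the uniqueness of the coefficients in (\ref{main}), the column $\beta$ of $C$ vanishes. Thus $c_{\sigma\omega}=0$ and $c_{j,d'}=0$ for $j=1,2,3$.

Next, suppose that the highest nonzero band $d'$ at infinity has $d'\ge d$. Let $C'$ have the single entry $C'_{(0,k-d'-1),(0,k)}=1$. By (\ref{DC}) this variation preserves $k_1,\dots,k_{d'}$. On the plane $m_0=k-d'$ we have $Q_{[C',C]}=c_{0,d'}(k-d')$. As $k$ is arbitrary, $c_{0,d'}=0$, which is a contradiction.

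Thus \emph{a symmetry with a nonzero band $d$ at infinity, such as the $d$-th KP type flow, cannot be written by means of $k_1,\dots,k_d$ and their shifts}. The nonlocality found in \cite{P17} is therefore unavoidable. For $d=1$ the same argument shows that \emph{the only local symmetries of the HDE, with any finite stencil and any explicit dependence on $n$, are}
\begin{gather}
v_t=b(s)+v\,g(s)-g(s+1)\,v.\label{point}
\end{gather}

\subsection{Symmetries commuting with the shifts}

A symmetry commutes with the shifts if it has no explicit dependence on $n$ when written through the Taylor coefficients of $G$. We substitute $\varphi=EK$ and $\psi=K^*/E$ in (\ref{main}). Apart from the normalization $K=1+u/\lambda+\cdots$, $K^*=1-u/\mu+\cdots$, the Taylor coefficients of $K$ and $K^*$ are independent. So the contributions of different points, or pairs of points, can be considered separately.

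Let $d\ge1$ be the highest band at $a_i$. The highest Taylor coefficient of $K$ at $a_i$ enters with the factor $\pm c_{i,d}(m_i^+-1)K^*(a_i)$. Hence $c_{i,d}$ is constant. A band with constant entries $c$ gives $-\res_{a_i}K\,c\,(\lambda-a_i)^{-d}K^*\,d\lambda$, with $\lambda^d$ in place of $(\lambda-a_i)^{-d}$ for $i=0$. This expression commutes with the shifts, so we subtract it and repeat the argument.

A pair of unmarked points $p$, $p'$ contributes a bilinear functional $\mathcal B(EK,K^*/E)$ of the Taylor coefficients at these points. Its independence of $n_1$ gives $\mathcal B(\lambda K,K^*)=\mathcal B(K,\mu K^*)$. So $\mathcal B$ vanishes on the multiples of $\lambda-\mu$. It is then zero for $p\ne p'$, and for $p=p'$ it equals $\res_pKwK^*d\lambda$ for some principal part $w$.

There remains (\ref{point}) with $v=u-\sum a_jn_j$. The part linear in $u$ is independent of $s$ only if $g(s+1)-g(s)$ is a constant scalar. Since the $a_j$ are distinct, the other terms are independent of $n$ only if this scalar is zero and $b$ is constant. Also $ug-gu=-\res_\infty KgK^*d\lambda$. Thus \emph{the symmetries of finite order that commute with the shifts are exactly}
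\begin{gather}
u_t=b+\sum_{p\in\Pi}\res_{\lambda=p}K(\lambda)\,w(\lambda)\,K^*(\lambda)\,d\lambda,\label{auto}
\end{gather}
\emph{where $b$ is a constant matrix and $w$ is a rational matrix function with poles in $\Pi$.}

The sum of residues is the standard form of the dressed flow with symbol $w$, cf.\ \cite{BPP}. For $r=1$, polynomial $w$ give the KP type symmetries of \cite{P17}. The choice $w=(\lambda-a_j)^{-1}$ gives the singular symmetries $u_t=V_j-1$ of that paper, where $V_j=K(a_j)K^*(a_j)$. Formula (\ref{auto}) is the converse of that construction. Up to the constant $b$, its rational symbols exhaust the symmetries of finite order that commute with the shifts.

\subsection{Additional symmetries}

Symmetries of the Orlov--Schulman type \cite{OS} are given by $\sum_p\res_p\,w(\lambda)\,(\partial^k_\lambda\varphi)\,\psi\,d\lambda$. They correspond to polynomial functions $c_{i,d}$ in (\ref{main}). For example, take the generator $(\lambda-a_1)\partial_\lambda$ of dilations about $a_1$, cf.\ the rotation of the scattering data in \cite[Section~5]{P17}. We have
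\begin{gather*}
(\partial_\lambda\varphi)\psi=(\partial_\lambda K)K^*+KK^*\sum_j\frac{n_j}{\lambda-a_j},\qquad KK^*=1+O\big(\lambda^{-2}\big),\quad\lambda\to\infty.
\end{gather*}
Summing the residues at the marked points, we get
\begin{gather*}
u_t=u+\sum_{j=2,3}(a_j-a_1)\,n_j\,(V_j-1).
\end{gather*}
Symmetries with polynomial coefficients form only a part of the answer. For instance, the bands with $d=1$ at the finite marked points give
\begin{gather*}
v_t=\sum_{j=1}^3K(a_j)\,c_j(n_j)\,K^*(a_j)
\end{gather*}
with three arbitrary functions $c_j$.

We conclude with the limits of these results. They concern identities that hold for generic solutions, and reductions of the HDE can have other symmetries. Flows with non-rational symbols $w$ are in general not of finite order and are not covered. Nor are nonlocal variables defined by a single difference relation, i.e., by (\ref{pot}) with $L$ of rank one, which are admitted among the quasi-local functions of \cite{MY}. Finally, the classification is infinitesimal. We have not studied which of the flows (\ref{main}) preserve a given class of decaying solutions.

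\end{document}
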